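\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}{\par\noindent\textit{Proof of the claim:}}{\hfill$\blacksquare$\par\medskip}

\newcommand{\E}{\mathcal{E}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\codeg}{\operatorname{codeg}}

\title{On odd powers of Hamilton cycles in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dragani\'c, Munh\'a Correia, and Sudakov studied how far the minimum semi-degree of an $n$-vertex tournament must exceed $n/4$ to force the $k$-th power of a Hamilton cycle. For odd $k$ their bounds differ by a power of $n$, and they asked to close this gap. We show that an excess of $O(n^{1-1/r})$ suffices for every $k=2r+1\ge 7$, and that $n^{1/2}(\log n)^{O(1)}$ suffices for $k=5$. These exponents are optimal for $k=5$ and $k=7$, and for all larger odd $k$ if the K\H{o}v\'ari--S\'os--Tur\'an bound is tight.
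\end{abstract}

\maketitle

\section{Introduction}

The \emph{$k$-th power of a Hamilton cycle} is a cyclic ordering of all the vertices in which each vertex sends an edge to each of the next $k$. For large graphs, the minimum degree forcing this structure was found by Koml\'os, S\'ark\"ozy, and Szemer\'edi~\cite{KSS}. For recent work on digraphs and oriented graphs, see~\cite{DHLMPT,WWY}.

This paper concerns tournaments. The \emph{minimum semi-degree} $\delta^0(T)$ of a tournament $T$ is the smallest of its in- and out-degrees. Take two regular tournaments $A$ and $B$ of order $n/2$ and direct all edges from $A$ to $B$. The result has minimum semi-degree about $n/4$ and no Hamilton cycle. Asymptotically, no barrier is worse than this one.

\begin{theorem}[Bollob\'as, H\"aggkvist~\cite{BH}]\label{thm:bh}
For every $k\in\mathbb N$ and $\varepsilon>0$, every sufficiently large $n$-vertex tournament $T$ with $\delta^0(T)\ge(1/4+\varepsilon)n$ contains the $k$-th power of a Hamilton cycle.
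\end{theorem}

Let $f(n,k)$ be the least integer such that every $n$-vertex tournament $T$ with $\delta^0(T)\ge f(n,k)$ contains the $k$-th power of a Hamilton cycle. The error term $f(n,k)-n/4$ is tied to the Tur\'an numbers of complete bipartite graphs.

\begin{theorem}[Dragani\'c, Munh\'a Correia, Sudakov~\cite{DMS}]\label{thm:dms}
Let $k\ge2$ and $r=\lfloor k/2\rfloor$. Then $f(n,k)\le n/4+O(n^{1-1/\lceil k/2\rceil})$. For large $n\equiv3\pmod 4$, we also have $f(n,k)\ge n/4+\Omega(\ex(n,K_{r,r})/n)$.
\end{theorem}

The bound $\ex(n,K_{r,r})=O(n^{2-1/r})$ of K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST} is tight for $r=2$ and $r=3$~\cite{Brown,ERS}, and is conjectured to be tight for every $r$. Under this conjecture, Theorem~\ref{thm:dms} gives the order of the error term for even $k$. For odd $k$ it leaves a polynomial gap.

\begin{question}[Section 7 in~\cite{DMS}]\label{quest}
For $k=2r+1$, where between $n^{1-1/r}$ and $n^{1-1/(r+1)}$ does the error term lie?
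\end{question}

The authors of~\cite{DMS} expected that the lower bound could be improved, and for $k=3$ they raised it from a constant to $\Omega(n^{1/5})$. We show that the cube is the only case in which the exponent $1-1/r$ can be exceeded.

\begin{theorem}\label{thm:main}
For every $r\ge3$ there is $C>0$ such that $f(n,2r+1)\le n/4+Cn^{1-1/r}$ for all sufficiently large $n$.
\end{theorem}

For the fifth power we lose a polylogarithmic factor.

\begin{theorem}\label{thm:five}
There is $C>0$ such that $f(n,5)\le n/4+n^{1/2}(\log n)^C$ for all sufficiently large $n$.
\end{theorem}

Together with Theorem~\ref{thm:dms}, these results give the following answer to Question~\ref{quest} for $k\ge5$.

\begin{corollary}\label{cor}
For $n\equiv 3\pmod 4$, we have
\[
f(n,5)=n/4+n^{1/2+o(1)}\qquad\text{and}\qquad f(n,7)=n/4+\Theta(n^{2/3}).
\]
If $r\ge4$ and $\ex(n,K_{r,r})=\Theta(n^{2-1/r})$, then $f(n,2r+1)=n/4+\Theta(n^{1-1/r})$ for these $n$.
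\end{corollary}

Our setting resembles that in the work of Araujo and Xiang~\cite{AX} on tilings of near-regular tournaments. They repair the degrees of a barrier by reversing a sparse set of edges, and then determine how a fixed pattern can use these \emph{reverse edges}. In our barrier, the reverse edges are those from $B$ to $A$, and an excess of $d$ in the semi-degree forces about $dn$ of them. We must decide when the power of a path can use them to return from $B$ to $A$. Returning in one step, as in~\cite{DMS}, requires a $K_{r+1,r+1}$ of reverse edges. We instead go from $B$ to $A$, back to $B$, and to $A$ again.

This route needs fewer reverse edges, but it prescribes many edges inside $A$ and $B$, where the tournament is arbitrary. To control them we duplicate vertices. Similarly, in~\cite{AX}, convexity is used to duplicate a vertex of a cyclic triangle, and the edge between the two copies comes for free, since either direction will do. We iterate our operation, which we call \emph{cloning}, in a sparse graph, choosing at each step which vertices the copies share. Conditionally independent copies are also familiar from dependent random choice~\cite{FS} and from work on Sidorenko's conjecture~\cite{LS}.

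In Section~\ref{sec:reduction} we deduce Theorems~\ref{thm:main} and~\ref{thm:five} from two lemmas about reverse edges, following the stability scheme of~\cite{DMS}. Section~\ref{sec:cloning} sets up cloning. The two lemmas are proved in Sections~\ref{sec:seven} and~\ref{sec:five}, and Section~\ref{sec:conclusion} contains some open questions.

\subsection*{Notation}
For vertices or sets of vertices $X$ and $Y$ in a tournament, $e(X,Y)$ is the number of edges from $X$ to $Y$, and $X\to Y$ means that every vertex of $X$ sends an edge to every vertex of $Y$. We write $N^\pm(v)$ and $d^\pm(v)$ for the out- and in-neighborhoods and degrees. A sequence of distinct vertices is \emph{transitive} if each vertex sends an edge to all later ones, and is a \emph{$k$-path} if each sends an edge to the next $k$ (or to all later ones, if fewer remain). Transitive sets are always listed in their transitive order. Any $2^j$ vertices contain a transitive set of size $j+1$. Logarithms are in base $2$.

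\section{From bridges to powers of Hamilton cycles}\label{sec:reduction}

\subsection{Bridges}
From now on $k=2r+1\ge5$, and $T$ is a tournament on $n$ vertices with $n$ sufficiently large. To treat both theorems at once, we set
\[
\ell=2\quad\text{if } k\ge7,\qquad\qquad \ell=\log n\quad\text{if } k=5.
\]

\begin{definition}[Bridge]
Let $t\ge k$ and let $U,W\subseteq V(T)$ be disjoint. A \emph{$t$-bridge from $U$ to $W$} consists of transitive sets $P\subseteq U$ and $Q\subseteq W$ of size $t$, and a sequence $Z$ of at most $2k$ other vertices, such that $P'ZQ'$ is a $k$-path for all $k$-subsets $P'\subseteq P$ and $Q'\subseteq Q$. We call $Z$ the \emph{core}.
\end{definition}

The next lemma is the main new ingredient.

\begin{lemma}\label{lem:bridge}
For every $t\ge k$ there is $C$ such that the following holds. If $U,W\subseteq V(T)$ are disjoint and $e(U,W)\ge\ell^Cn^{2-1/r}$, then there is a $t$-bridge from $U$ to $W$ whose core lies in $U\cup W$.
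\end{lemma}

We also need to pass through a prescribed vertex. This only requires the kind of direct crossing used in~\cite{DMS} for the even power $2r$, and we include a short proof.

\begin{lemma}\label{lem:vertex}
For every $t\ge k$ there is $C$ such that the following holds. If $U\to v\to W$ and $e(U,W)\ge\ell^Cn^{2-1/r}$, then there is a $t$-bridge from $U$ to $W$ whose core contains $v$ and lies in $U\cup W\cup\{v\}$.
\end{lemma}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:five}}
A partition $(A_0,B_0)$ of $V(T)$ is \emph{balanced} if the sizes of its parts differ by at most one. We say that $T$ is \emph{$\gamma$-extremal} if some balanced partition satisfies $e(B_0,A_0)\le\gamma n^2$. The non-extremal case is known.

\begin{theorem}[Theorem 1.5 in~\cite{DMS}]\label{thm:cut}
Let $\gamma>0$ and $n\ge(3/\gamma)^{1000k}$. If $\delta^0(T)\ge n/4-\gamma n/200$ and $e(X,Y)\ge\gamma|X||Y|$ for every balanced partition $(X,Y)$, then $T$ contains the $k$-th power of a Hamilton cycle.
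\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:five} therefore follow from the next lemma.

\begin{lemma}[Extremal case]\label{lem:extremal}
There are $\gamma,C>0$, depending only on $k$, such that if $T$ is $\gamma$-extremal and $\delta^0(T)\ge n/4+\ell^Cn^{1-1/r}$, then $T$ contains the $k$-th power of a Hamilton cycle.
\end{lemma}

\subsection{Extremal case}
We use two results on partitions into powers of paths.

\begin{theorem}[Gir\~ao, Kor\'andi, Scott~\cite{GKS}]\label{thm:gks}
For every $j\in\mathbb N$, the vertex set of every tournament can be partitioned into at most $2^{10^5j}$ $j$-paths.
\end{theorem}

\begin{lemma}\label{lem:ends}
Let $m\in\mathbb N$ and $0<\alpha<1$, and let $T'$ be a sufficiently large tournament with $\delta^0(T')\ge|T'|/3$. Suppose that $X_1,Y_1,\dots,X_m,Y_m\subseteq V(T')$ each have size at least $\alpha|T'|$. Then $V(T')$ can be partitioned into $k$-paths $L_1,\dots,L_m$, each with at least $2k$ vertices, such that the first $k$ vertices of $L_i$ lie in $X_i$ and the last $k$ lie in $Y_i$.
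\end{lemma}

\begin{proof}
Let $h=\lceil 3mk/\alpha\rceil$. By Theorem~\ref{thm:bh}, $T'$ contains the $4h$-th power of a Hamilton cycle. Cut it into blocks of between $h$ and $2h$ consecutive vertices. Each block is transitive and sends all edges to the next block.

For each $i$, choose a block with at least $3mk$ vertices of $X_i$ and a block with at least $3mk$ vertices of $Y_i$. Start at the first of these, walk twice around the cycle of blocks, and continue until the second is reached. The $m$ walks visit each block at most $3m$ times in total. We can thus assign disjoint $k$-subsets of each block to its visits, using subsets of $X_i$ and $Y_i$ for the first and last visits of the $i$-th walk. Every block has a visit that is neither first nor last in its walk, and we add the unused vertices of the block to that visit. Listing the assigned sets along the $i$-th walk gives $L_i$.
\end{proof}

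\begin{proof}[Proof of Lemma~\ref{lem:extremal}]
Set
\[
\eta=\frac1{100k},\qquad \gamma=\frac{\eta^2}{1000},\qquad t_0=\frac{2k}{\eta},\qquad t=2t_0,\qquad \alpha=\eta2^{-t_0-1}.
\]
Let $d=\ell^Cn^{1-1/r}$, where $C$ is so large that Lemmas~\ref{lem:bridge} and~\ref{lem:vertex} apply whenever $e(U,W)\ge dn/5$. Fix a balanced partition with $e(B_0,A_0)\le\gamma n^2$.

Summing in-degrees over $X\subseteq A_0$ gives
\begin{equation}\label{eq:cuts}
e(A_0\setminus X,X)\ge \frac{|X|n}4-\frac{|X|^2}2-\gamma n^2\ge\frac12|X||A_0\setminus X|-2\gamma n^2.
\end{equation}
Let $A$ consist of the vertices of $A_0$ with at least $0.22n$ in-neighbors and at least $0.22n$ out-neighbors in $A_0$. A vertex failing the first condition has at least $0.03n$ in-neighbors in $B_0$, so there are at most $34\gamma n$ of these. A vertex failing the second has in-degree at least $0.27n$. As $\sum_{v\in A_0}(d^-(v)-n/4)\le\gamma n^2$ and all terms are non-negative, there are at most $50\gamma n$ of these. Hence $|A_0\setminus A|\le84\gamma n$ and $\delta^0(T[A])\ge0.21n$.

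Define $B\subseteq B_0$ in the same way. The same estimates hold for it, with all directions reversed. The set $V_0=V(T)\setminus(A\cup B)$ has size at most $\eta n$.

Let $S,S'\in\{A,B\}$. A \emph{segment of type $(S,S')$} is a $k$-path with at least $k$ vertices whose first $k$ vertices have at least $\alpha n$ common in-neighbors in $S$, and whose last $k$ have at least $\alpha n$ common out-neighbors in $S'$. Each segment we construct is given a single type. We use the following fact and its analog for out-neighbors.
\begin{itemize}
\item[$(*)$] If each of $t_0$ vertices has at least $\eta n$ in-neighbors in $S$, then some $k$ of them have at least $\alpha n$ common in-neighbors in $S$.
\end{itemize}
Indeed, at least $(t_0\eta n-kn)/t_0=\eta n/2$ vertices of $S$ send edges to $k$ or more of them, and there are at most $2^{t_0}$ choices of a $k$-subset.

Every vertex has at least $\eta n$ in-neighbors in $A$ or in $B$, and likewise for out-neighbors. By $(*)$, every $t$-bridge therefore yields a segment that contains its core and has at most $4k$ vertices. If all vertices of $P$ have at least $\eta n$ in-neighbors in $S$ and all vertices of $Q$ have at least $\eta n$ out-neighbors in $S'$, we may take its type to be $(S,S')$.

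\begin{claim}\label{claim:segments}
There are $O(1)$ disjoint segments that cover $V_0$ and use $O(1)$ vertices of $A\cup B$, such that the numbers of segments of types $(A,B)$ and $(B,A)$ are equal and positive.
\end{claim}

\begin{claimproof}
Assign to $v\in V_0$ the first pair $(S,S')$ in the list $(A,A),(B,B),(A,B)$ for which $v$ has at least $\eta n$ in-neighbors in $S$ and at least $\eta n$ out-neighbors in $S'$. If such a pair exists, call $v$ \emph{easy} and call the pair its type. Let $R$ be the set of the other vertices of $V_0$. Since $\delta^0(T)\ge n/4$, each vertex of $R$ has fewer than $\eta n$ in-neighbors in $A$ and fewer than $\eta n$ out-neighbors in $B$. So every $k$-path in $R$ with at least $k$ vertices is a segment of type $(B,A)$.

We first show that any set of easy vertices can be covered by at most $s=3(t+1)2^{10^5t}$ disjoint segments. These use no other vertices of $V_0$ and only $O(1)$ vertices of $A\cup B$, and can avoid any $O(1)$ given vertices of $A\cup B$. Partition the vertices of each type into $t$-paths by Theorem~\ref{thm:gks}. If a path has at least $t$ vertices, use $(*)$ to keep $k$ of its first $t_0$ vertices and $k$ of its last $t_0$, along with all vertices in between. This gives a segment. At most $t$ vertices of each path are now uncovered. For such a vertex $v$ of type $(S,S')$, the bound on $e(B_0,A_0)$, inequality~\eqref{eq:cuts}, and its analog for $B_0$ give
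\[
e\big(N^-(v)\cap S,\;N^+(v)\cap S'\big)\ge\eta^2n^2/4.
\]
So Lemma~\ref{lem:vertex} covers these vertices one at a time, using new vertices of $A\cup B$.

Let $s_1=k(k2^{10^5k}+s+2)$ and $K=2^{s_1}$. We cover $R$ in one of two ways.

\medskip\noindent\textbf{Case (1)} $|R|\ge K$.\medskip

Reserve a transitive set $R_0\subseteq R$ of size $s_1$, and partition $R\setminus R_0$ into at most $2^{10^5k}$ $k$-paths. Consider in turn each vertex on a path with fewer than $k$ vertices. It has $k-1$ unused in-neighbors or $k-1$ unused out-neighbors in $R_0$, and forms a transitive $k$-set with them. Split what remains of $R_0$ into $s$ transitive sets of size at least $k$. This partitions $R$ into $O(1)$ segments of type $(B,A)$, at least $s$ in number.

\medskip\noindent\textbf{Case (2)} $|R|<K$.\medskip

Let $v\in R$. If $d^-(v)\le n/2$, sum the out-degrees over $N^-(v)$, and otherwise sum the in-degrees over $N^+(v)$. Either way, $e(N^-(v),N^+(v))\ge(d-1)n/4$. Deleting $O(1)$ vertices destroys only $O(n)$ edges. So Lemma~\ref{lem:vertex} covers $R$ by $|R|$ disjoint segments of at most $4k$ vertices each.

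Let $A^+$ be $A$ together with the easy vertices of type $(A,A)$, define $B^+$ likewise, and let $F$ be the set of easy vertices of type $(A,B)$. Each vertex of $F$ has at most $2\eta n$ out-neighbors in $A^+$ and at most $2\eta n$ in-neighbors in $B^+$. If $|A^+|\le|B^+|$, then $|A^+|\le(n-|F|)/2$, and summing in-degrees over $A^+$ gives
\[
e(B^+,A^+)\ge|A^+|\Big(\frac n4+d-\frac{n-|F|}4-K\Big)-2\eta n|F|\ge|A^+|(d-K)\ge\frac{dn}4.
\]
Otherwise, summing out-degrees over $B^+$ gives the same conclusion. By Lemma~\ref{lem:bridge}, we can add $K+s$ segments of type $(B,A)$, each with at most $4k$ vertices, keeping all segments disjoint.

\medskip
In both cases, we now cover the remaining easy vertices by at most $s$ segments. There are then at least as many segments of type $(B,A)$ as of type $(A,B)$, and at least one of the former. Since $e(A,B)\ge n^2/5$, Lemma~\ref{lem:bridge} supplies further segments of type $(A,B)$ until the two numbers agree.
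\end{claimproof}

Regard a segment of type $(S,S')$ as an edge from $S$ to $S'$ in a directed multigraph on $\{A,B\}$. By Claim~\ref{claim:segments}, this multigraph has an Euler tour, which orders the segments cyclically. Let $A'$ and $B'$ be the uncovered parts of $A$ and $B$. Each induces a tournament whose minimum semi-degree is at least a third of its order. Suppose two consecutive segments meet at $A$. The last $k$ vertices of the first have at least $\alpha n/2$ common out-neighbors in $A'$, and the first $k$ of the second have at least $\alpha n/2$ common in-neighbors in $A'$. The same holds at $B$. Applying Lemma~\ref{lem:ends} to $T[A']$ and $T[B']$ with these sets joins the segments into the $k$-th power of a Hamilton cycle.
\end{proof}

\section{Cloning vertices}\label{sec:cloning}

For the rest of the paper, $T$, $U$, $W$, and $t$ are fixed. Implied constants depend on $k$ and $t$, but not on $C$. Each proof has a parameter $g$, and by increasing $C$ we can make $g$ exceed any fixed power of $\ell$.

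\subsection{Notation}
We will build a list of random vertices. For tuples $S,S'$ from the list, $\pi(S\mid S')$ is the random variable whose value is $\mathbb P(S=s\mid S'=s')$ when $S=s$ and $S'=s'$. We write $\pi(S)$ if $S'$ is empty. Bayes' rule reads
\begin{equation}\label{eq:bayes}
\frac{\pi(S_1\mid S_2,S)}{\pi(S_1\mid S)}=\frac{\pi(S_2\mid S_1,S)}{\pi(S_2\mid S)}.
\end{equation}

An event is \emph{substantial} if its probability is at least $\ell^{-O(1)}$. We maintain a substantial \emph{current event} $\E$, which is a set of values of the list, and we replace it a bounded number of times by a substantial subevent. When a vertex is discarded from the list, $\E$ is replaced by its projection. We never condition on $\E$: the symbol $\pi$ and all statements about independence refer to the full distribution.

We write $\xi\lesssim\xi'$ if $\xi\le\ell^{O(1)}\xi'$ throughout $\E$. Similarly, $u\to w$ means that this edge is present throughout $\E$. The following lemma will be used without further mention.

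\begin{lemma}\label{lem:shrink}
Let $S,S',S''$ be tuples. After passing to a substantial subevent, the following hold.
\begin{enumerate}
\item[(a)] If $S$ has at most $h=h(S')$ possible values given $S'$, then $\pi(S\mid S')\gtrsim1/h$.
\item[(b)] $\pi(S\mid S')\lesssim\pi(S\mid S',S'')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $1/(h\,\pi(S\mid S'))$ and $\pi(S\mid S')/\pi(S\mid S',S'')$ have expectation at most $1$. By Markov's inequality, each exceeds $4/\mathbb P(\E)$ with probability at most $\mathbb P(\E)/4$.
\end{proof}

\subsection{Placing clones}
A \emph{clone of $v$ over $S$} is a new random vertex $v'$ whose law, given the whole list, is the law of $v$ given $S$. Thus $(v',S)$ and $(v,S)$ have the same distribution. We say that $v$ is \emph{free over $S$} if $\pi(v\mid S)\lesssim1/g$.

\begin{lemma}\label{lem:clone}
Let $v$ be free over $S$, and add $j=O(1)$ clones $v_1,\dots,v_j$ of $v$ over $S$. There is a substantial subevent on which the sequence $v_1,\dots,v_j,v$ is transitive, and each $(v_i,S)$ takes only values that $(v,S)$ takes on $\E$. The same holds for the sequence $v,v_1,\dots,v_j$.
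\end{lemma}

\begin{proof}
Let $\theta=\mathbb P(\E)$ and $J=2^j$. Sample $S$, and then take $J$ conditionally independent copies of the whole list with this value of $S$. By Jensen's inequality, they all lie in $\E$ with probability at least $\theta^J$. Since $v$ is free, the probability that two copies in $\E$ have the same value of $v$ is at most $J^2\ell^{O(1)}/g\le\theta^J/2$. Any $J$ distinct vertices contain a transitive sequence of length $j+1$. By symmetry, with probability at least $\theta^J/(2\cdot J!)$, the first $j+1$ copies lie in $\E$ and their values of $v$ form a transitive sequence. Regard the last (or the first) of these copies as the original list, and keep only $v$ from the other $j$.
\end{proof}

In the two cases of Lemma~\ref{lem:clone}, we say that the clones are \emph{placed before $v$} or \emph{placed after $v$}. They \emph{inherit} every edge and every inequality that involves only $v$ and $S$ and holds throughout $\E$.

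\begin{lemma}\label{lem:double}
Suppose that there is no $t$-bridge from $U$ to $W$ with an empty core. Let $w\in W$ be free over $S$, let $u\in U$ be free over $S'$, and let $j=O(1)$. Then we can place a set $X$ of $j$ clones of $w$ over $S$ before $w$, and a set $Y$ of $j$ clones of $u$ over $S'$ after $u$, so that $X\to Y$.
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:clone} twice to place $J$ clones of each vertex, where $J$ is a large constant. By the bipartite Ramsey theorem, every outcome in the current event contains $\max\{j,t\}$ clones of $w$ and as many clones of $u$ such that all edges between the two sets have the same direction. They cannot go from $U$ to $W$, as this would give a bridge with an empty core. There are $O(1)$ choices for the indices of these clones, so one choice works on a substantial subevent. Keep $j$ clones from each set and discard the rest.
\end{proof}

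The last lemma bounds how much a clone reveals about one of the vertices over which it was made.

\begin{lemma}\label{lem:cost}
Let $z$ be a clone of $w$ over $(v,S_0)$, and suppose that $\pi(v\mid w,S_0)\le1/d$ for all outcomes. If a tuple $S\supseteq S_0$ is independent of $z$ given $(v,S_0)$, then $\pi(v\mid S,z)\lesssim(n/d)\,\pi(v\mid S)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:bayes} and Lemma~\ref{lem:shrink},
\[
\frac{\pi(v\mid S,z)}{\pi(v\mid S)}=\frac{\pi(z\mid v,S_0)}{\pi(z\mid S)}\lesssim\frac{\pi(z\mid v,S_0)}{\pi(z\mid S_0)}=\frac{\pi(v\mid z,S_0)}{\pi(v\mid S_0)}\lesssim\frac nd.\qedhere
\]
\end{proof}

\section{Bridges through a vertex, and bridges for $k\ge7$}\label{sec:seven}

Suppose that $e(U,W)\ge\ell^Cn^{2-1/r}$, and set
\[
d=\ell^Cn^{1-1/r},\qquad\rho=d/n,\qquad g=d\rho^{r-1}=\ell^{Cr}.
\]
The edges from $U$ to $W$ contain a non-empty bipartite graph $H$ with minimum degree at least $d$. If $(p,q)\in U\times W$ is a uniformly random edge of $H$, then $\pi(p\mid q)\le1/d$ and $\pi(q\mid p)\le1/d$. A clone of $p$ over $q$ is a uniformly random neighbor of $q$ in $H$. Each use of Lemma~\ref{lem:cost} loses a factor $1/\rho$, so a vertex that starts with the bound $1/d$ is still free after $r-1$ uses.

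\begin{proof}[Proof of Lemma~\ref{lem:vertex}]
Take a uniformly random edge $(p,q)$ of $H$. Place a set $Y$ of $r-1$ clones of $p$ over $q$ after $p$. By Lemma~\ref{lem:cost}, applied to each of them, $q$ is free over $(p,Y)$. Place a set $X$ of $r-1$ clones of $q$ over $(p,Y)$ before $q$. The sequence $pYXq$ is then transitive.

We have $\pi(q\mid p,Y,X)=\pi(q\mid p,Y)$, so $q$ is free over $(p,Y,X)$. Since $\pi(p\mid Y,q)\le1/d$, applying Lemma~\ref{lem:cost} to each vertex of $X$ shows that $p$ is free over $(Y,X,q)$. Over these two tuples, place $t$ clones $Q$ of $q$ after $q$, and $t$ clones $P$ of $p$ before $p$. The sequence $Z=pYvXq$ is transitive, has $k$ vertices, and satisfies $P\to Z\to Q$. So any outcome in $\E$ gives the required bridge.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bridge} for $k\ge7$]
We may assume that there is no bridge with an empty core. Our core will be
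\[
Z=p_3\,p_2\,p_1\,X\,Y\,q_1\,q_2\,q_3,
\]
where $p_i\in U$ and $q_i\in W$, and where $X\subseteq W$ and $Y\subseteq U$ both have size $r-1$. Take a uniformly random edge $(p_1,q_1)$ of $H$, and add four vertices as follows.
\begin{enumerate}
\item Place a clone $q_3$ of $q_1$ over $p_1$ after $q_1$.
\item Place a clone $p_2$ of $p_1$ over $q_1$ before $p_1$.
\item Place a clone $q_2$ of $q_1$ over $(p_1,p_2,q_3)$ after $q_1$.
\item Place a clone $p_3$ of $p_2$ over $(p_1,q_1)$ before $p_2$.
\end{enumerate}
In steps (1), (2), and (4), the relevant conditional probability is at most $1/d$. In step (3), $q_3$ is independent of $(q_1,p_2)$ given $p_1$, so
\[
\pi(q_1\mid p_1,p_2,q_3)=\pi(q_1\mid p_1,p_2)\lesssim1/(d\rho)
\]
by Lemma~\ref{lem:cost}. Thus all four steps are possible. By inheritance, $p_3p_2p_1$ and $q_1q_2q_3$ are transitive, and $p_i\to q_j$ whenever $i+j\le4$.

Let $\Sigma$ be the tuple of these six vertices. Its law has a simple description. Given $(p_1,q_1)$, the vertices $p_2$ and $p_3$ are independent uniform neighbors of $q_1$, the vertex $q_3$ is an independent uniform neighbor of $p_1$, and $q_2$ is a clone of $q_1$ over $(p_1,p_2)$. Applying Lemma~\ref{lem:cost} to $p_2$ and $p_3$ gives
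\[
\pi(q_1\mid\Sigma\setminus q_1)=\pi(q_1\mid p_1,p_2,p_3)\lesssim1/(d\rho^2).
\]
Also $\pi(p_1\mid q_1,p_2,p_3)\le1/d$. Applying Lemma~\ref{lem:cost} to $q_3$ with $S_0$ empty, and then to $q_2$ with $S_0=p_2$, gives
\[
\pi(p_1\mid\Sigma\setminus p_1)\lesssim1/(d\rho^2).
\]
Since $r\ge3$, each of $q_1$ and $p_1$ is free over the other five vertices. By Lemma~\ref{lem:double}, we can place $r-1$ clones $X$ of $q_1$ over $\Sigma\setminus q_1$ before $q_1$, and $r-1$ clones $Y$ of $p_1$ over $\Sigma\setminus p_1$ after $p_1$, with $X\to Y$. By inheritance,
\[
\{p_1,p_2,p_3\}\to X\cup Y\to\{q_1,q_2,q_3\}.
\]
The only pairs of $Z$ not known to be forward edges are $p_2q_3$, $p_3q_2$, and $p_3q_3$. As $|X|+|Y|=k-3$, they are at distance more than $k$, so $Z$ is a $k$-path.

It remains to extend the ends. The law of $Y$ given $\Sigma$ does not depend on $p_3$, so $\pi(p_3\mid\Sigma\setminus p_3,Y)\le1/d$. Applying Lemma~\ref{lem:cost} to each of the $r-1$ vertices of $X$ shows that $p_3$ is free over $Z\setminus p_3$. In the same way, the law of $X$ given $\Sigma$ does not depend on $q_3$, and $q_3$ is free over $Z\setminus q_3$. Over these tuples, place $t$ clones $P$ of $p_3$ before $p_3$, and $t$ clones $Q$ of $q_3$ after $q_3$. Then $P$ sends all edges to the first $k$ vertices of $Z$, which include all of $Z\cap U$. Likewise $Q$ receives all edges from the last $k$, which include all of $Z\cap W$. Any outcome in $\E$ is therefore a $t$-bridge.
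\end{proof}

\section{Bridges for $k=5$}\label{sec:five}

In this section $\ell=\log n$, and we prove the remaining case of Lemma~\ref{lem:bridge}. The previous argument clones vertices with three neighbors, which we cannot afford at this density. We will instead build the core
\[
Z=p'\,p\,x'\,x\,y\,y'\,q\,q',\qquad p',p,y,y'\in U,\quad x',x,q,q'\in W.
\]
Here $p'\to y$ and $x\to q'$ are needed, although neither pair has a common neighbor among the edges of $Z$ from $U$ to $W$. Securing these two edges is expensive when codegrees are large. In that case there are also many $4$-cycles, and we show that the two effects cancel. We again assume that there is no bridge with an empty core.

\subsection{Choosing the distribution}
We use the regularization lemma of Erd\H{o}s and Simonovits~\cite{ES}, in a form given by Conlon and Lee~\cite{CL}.

\begin{lemma}\label{lem:regular}
There is $n_0$ such that, for $n\ge n_0$ and $c\ge1$, every $n$-vertex graph with at least $cn^{3/2}$ edges has a non-empty subgraph on $m$ vertices, for some $m$, with at least $cm^{3/2}/10$ edges and maximum degree at most $2000$ times its minimum degree.
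\end{lemma}

Apply this to the edges from $U$ to $W$ with $c=\ell^C$. We obtain a graph $H$ with $m$ vertices, maximum degree $\Delta$, and $\Omega(m\Delta)$ edges, where
\[
g:=\Delta^2/m\ge\ell^{2C}/25.
\]
A \emph{square} is a tuple $(u,u',w,w')\in U^2\times W^2$, with repetitions allowed, such that $uw,uw',u'w,u'w'$ are edges of $H$. Let $M$ be the number of squares, and let $\nu$ be the law of $(u,w)$ in a uniformly random square. An edge is \emph{heavy} if its $\nu$-probability exceeds $10\ell/e(H)$.

We clean $H$ with a deletion argument like one of Janzer~\cite{Janzer}. While the heavy edges have total $\nu$-probability more than $1/2$, delete them and recompute $M$ and $\nu$. Each round at least halves $M$ and deletes at most a $1/(10\ell)$ fraction of the edges. Since $M\le n^4$, there are at most $4\ell$ rounds. So the final graph, which we still call $H$, has $\Omega(m\Delta)$ edges and all degrees at most $\Delta$. We write $\codeg$ for codegrees in $H$, and set
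\[
\lambda=\frac{M}{m\Delta^2},\qquad \tau=\frac\lambda g=\frac{m\lambda}{\Delta^2}.
\]

Let $(p,q)$ have law $\nu$, and let $\E$ be the event that it is not heavy. Then $\pi(p,q)\lesssim1/(m\Delta)$, so both $\pi(q\mid p)$ and $\pi(p\mid q)$ are $\lesssim1/\Delta\le1/g$. By Lemma~\ref{lem:double}, place a clone $x$ of $q$ over $p$ before $q$, and a clone $y$ of $p$ over $q$ after $p$, with $x\to y$. The sequence $pxyq$ is transitive. Moreover, $(x,p,q,y)$ is a Markov chain in which each of $(p,x)$, $(p,q)$, and $(y,q)$ has law $\nu$.

By inheritance $\pi(y\mid q)\lesssim1/\Delta$, so $\pi(p,q,y)\lesssim1/(m\Delta^2)$. The sum of $\codeg(u,u')$ over all walks $uwu'$ in $H$ with $u\in U$ is $M$. Hence the expectation of $\mathbf 1_{\E}\codeg(p,y)$ is at most $\ell^{O(1)}\lambda$, and by Markov's inequality we may assume that $\codeg(p,y)\lesssim\lambda$. This and the symmetric argument give
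\begin{equation}\label{eq:link}
\pi(y\mid p)=\frac{\pi(q,y\mid p)}{\pi(q\mid p,y)}\lesssim\frac\lambda{\Delta^2}=\frac\tau m,\qquad\qquad\pi(x\mid q)\lesssim\frac\tau m.
\end{equation}

\subsection{Adding one vertex at each end}

\begin{lemma}\label{lem:gadget}
Let $\E_0\subseteq\E$ be a substantial event determined by $(x,p,q,y)$. There are a number $\beta>0$ and a random vertex $p'\in U$, whose law given $(x,p,q,y)$ depends only on $(x,p,y)$, such that on a substantial subevent of $\E_0$ we have $p'\to\{p,x,y\}$ and
\begin{enumerate}
\item[(i)] $\pi(x\mid p,p',y)\lesssim\beta\lesssim1/\lambda$,
\item[(ii)] $\pi(p'\mid x,p,y)\lesssim1/(\beta g\Delta)$,
\item[(iii)] $\pi(p'\mid x,p,y)\lesssim\tau\,\pi(p'\mid x,p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $(p,x)$ to a uniformly random square $(p,p^*,x,x^*)$, independently of $(q,y)$ given $(p,x)$. Then $(q,y)$ is independent of the square given $p$. Given $(p,p^*,q,y)$, the vertices $x$ and $x^*$ are independent and identically distributed. By Cauchy--Schwarz, the event that both $(x,p,q,y)$ and $(x^*,p,q,y)$ lie in $\E_0$ is substantial. Make it the current event, discard $p^*$, and write $X=(x,x^*)$.

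We have $\pi(X,p)=\codeg(X)/M$ and $\pi(p\mid X)=1/\codeg(X)$. Since $(X,p)$ takes at most $m\Delta^2$ values, $\codeg(X)\gtrsim\lambda$. By~\eqref{eq:link},
\[
\pi(p\mid X,y)=\pi(p\mid X)\frac{\pi(y\mid p)}{\pi(y\mid X)}\lesssim\frac\tau\lambda=\frac1g.
\]
Place a clone $p'$ of $p$ over $(X,y)$ before $p$. Then $p'\to\{p,x,x^*,y\}$, and $p'$ inherits the first bound in~\eqref{eq:link}. As $(X,p',y)$ has the same law as $(X,p,y)$,
\[
\sigma:=\frac{\pi(p'\mid X,y)}{\pi(p'\mid X)}=\frac{\pi(y\mid p')}{\pi(y\mid X)}\lesssim\tau.
\]
In the next computation the codegree of $X$ cancels:
\begin{equation}\label{eq:cancel}
\pi(X,p'\mid p,y)=\pi(X\mid p)\,\pi(p'\mid X,y)=\frac{\codeg(X)}{M\pi(p)}\cdot\frac{\sigma}{\codeg(X)}\lesssim\frac\sigma{\lambda\Delta^2}.
\end{equation}

Since all degrees are at most $\Delta$, each of $\pi(x\mid p,y)$, $\pi(x^*\mid p,y)$, and $\pi(p'\mid x^*)$ is $\gtrsim1/\Delta$. Using also $\pi(y\mid x^*)\lesssim\pi(y\mid X)$, we get
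\[
\pi(p'\mid x^*,p,y)\gtrsim\pi(p'\mid x^*,y)=\pi(p'\mid x^*)\frac{\pi(y\mid p')}{\pi(y\mid x^*)}\gtrsim\frac\sigma\Delta.
\]
It now follows from~\eqref{eq:cancel} that
\begin{equation}\label{eq:one}
\pi(x\mid p,p',y)\lesssim\pi(x\mid x^*,p,p',y)=\frac{\pi(X,p'\mid p,y)}{\pi(x^*\mid p,y)\,\pi(p'\mid x^*,p,y)}\lesssim\frac1\lambda
\end{equation}
and
\begin{equation}\label{eq:two}
\pi(p'\mid x,p,y)\,\pi(x^*\mid p,p',y)\lesssim\frac{\pi(X,p'\mid p,y)}{\pi(x\mid p,y)}\lesssim\frac{\tau}{\lambda\Delta}=\frac1{g\Delta}.
\end{equation}
Moreover, $\pi(y\mid x,p)=\pi(y\mid X,p)$, so~\eqref{eq:bayes} gives
\begin{equation}\label{eq:three}
\frac{\pi(p'\mid x,p,y)}{\pi(p'\mid x,p)}=\frac{\pi(y\mid x,p,p')}{\pi(y\mid x,p)}\lesssim\frac{\pi(y\mid X,p,p')}{\pi(y\mid X,p)}=\frac{\pi(p'\mid X,y)}{\pi(p'\mid X,p)}\lesssim\sigma\lesssim\tau.
\end{equation}

The joint law of all our vertices is symmetric in $x$ and $x^*$, and we may assume that \eqref{eq:one}--\eqref{eq:three} also hold with these two interchanged. Replacing the current event by its image under this symmetry if necessary, we may pass to a substantial subevent on which $\pi(x\mid p,p',y)\le\pi(x^*\mid p,p',y)$. It is still contained in $\E_0$. Since $1/m\lesssim\pi(x\mid p,p',y)\le1$, only $O(\ell)$ dyadic ranges occur for this quantity. So, for some $\beta$, we have $\beta\le\pi(x\mid p,p',y)<2\beta$ on a substantial subevent. Now \eqref{eq:one}--\eqref{eq:three} give (i)--(iii), and we discard $x^*$.
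\end{proof}

\subsection{Completing the bridge}

\begin{proof}[Proof of Lemma~\ref{lem:bridge} for $k=5$]
Apply Lemma~\ref{lem:gadget} with $\E_0=\E$ to obtain $p'$, $\beta$, and an event $\E_1$. The values of $(x,p,q,y)$ given which $\E_1$ has probability at least $\mathbb P(\E_1)/2$ form a substantial subevent of $\E$. To this subevent we apply the mirror image of Lemma~\ref{lem:gadget}, in which all edges are reversed and $(x,p,q,y)$ becomes $(y,q,p,x)$. We obtain a vertex $q'\in W$ and an event $\E_2$ on which $\{x,y,q\}\to q'$ and the mirror images of (i)--(iii) hold, with a possibly different value of $\beta$. Take $p'$ and $q'$ to be independent given $(x,p,q,y)$. Then $\E_1\cap\E_2$ is substantial, and it becomes the current event.

Let $S=(p,q,y,p',q')$. The vertex $q$ is independent of $(x,p')$ given $(p,y)$. By (i) and the mirror image of (iii),
\[
\pi(x\mid S)=\pi(x\mid p,p',y)\frac{\pi(q'\mid y,q,x)}{\pi(q'\mid p,q,y,p')}\lesssim\beta\,\frac{\pi(q'\mid y,q,x)}{\pi(q'\mid y,q)}\lesssim\beta\tau\lesssim\frac1g.
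\]
So $x$ is free over the other five vertices, and by symmetry so is $y$. By~\eqref{eq:bayes} and (i), we also have
\begin{equation}\label{eq:ratio}
\frac{\pi(x\mid S)}{\pi(x\mid p,q,y,q')}=\frac{\pi(p'\mid x,p,y)}{\pi(p'\mid p,q,y,q')}\lesssim\frac{\pi(p'\mid x,p,y)}{\pi(p'\mid p,y)}=\frac{\pi(x\mid p,p',y)}{\pi(x\mid p,y)}\lesssim\beta\Delta,
\end{equation}
and we may assume that its mirror image holds too.

By Lemma~\ref{lem:double}, place a clone $x'$ of $x$ before $x$ and a clone $y'$ of $y$ after $y$, each over the other five vertices, with $x'\to y'$. By inheritance, every pair of $Z=p'px'xyy'qq'$ is a forward edge, except possibly $p'q$, $pq'$, and $p'q'$. These three pairs are at distance at least $6$, so $Z$ is a $5$-path.

The clone $x'$ inherits~\eqref{eq:ratio}. Together with (ii), this gives
\[
\pi(p'\mid x,p,q,y,q',x')=\pi(p'\mid x,p,y)\frac{\pi(x'\mid S)}{\pi(x'\mid x,p,q,y,q')}\lesssim\frac1{\beta g\Delta}\cdot\frac{\pi(x'\mid S)}{\pi(x'\mid p,q,y,q')}\lesssim\frac1g.
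\]
Place a set $P$ of $t+1$ clones of $p'$ over $(x,p,q,y,q',x')$ before $p'$. Then $P\to\{p',p,x',x,y\}$, and these are the first five vertices of $Z$. Symmetrically, place a set $Q$ of $t+1$ clones of $q'$ after $q'$, with $\{x,y,y',q,q'\}\to Q$. Fix an outcome in $\E$. The only vertices of $Z$ that can lie in $P\cup Q$ are $y'$ and $x'$. Keeping $t$ vertices of $P\setminus\{y'\}$ and $t$ vertices of $Q\setminus\{x'\}$ gives a $t$-bridge.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\subsection{The fifth power}
The logarithms in Theorem~\ref{thm:five} come from the removal of heavy edges and from the dyadic choice of $\beta$. We do not know whether they are necessary.

\begin{question}
Is it true that $f(n,5)=n/4+O(n^{1/2})$?
\end{question}

\subsection{Larger powers}
Theorem~\ref{thm:main} is unconditional. For $k\ge9$, however, the matching lower bound in Corollary~\ref{cor} rests on the conjecture $\ex(n,K_{r,r})=\Theta(n^{2-1/r})$, just as it does for even $k\ge8$ in~\cite{DMS}. Our argument reduces the upper bound to Lemmas~\ref{lem:bridge} and~\ref{lem:vertex}, and we do not claim that the first of these is sharp for large $k$.

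\begin{question}
For large $k$ and fixed $t\ge k$, how many edges from $U$ to $W$ force a $t$-bridge from $U$ to $W$ in an $n$-vertex tournament?
\end{question}

\end{document}
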